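\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Failure of magnetic Strichartz estimates]
{A short proof of the failure of Strichartz estimates for slowly decaying magnetic potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Fanelli and Garc\'ia proved that, in dimension $n\geq3$, the Schr\"odinger equation with certain magnetic potentials $A(x)=|x|^{-\alpha}Mx$, $1<\alpha<2$, satisfies no Strichartz estimate other than the conservation of mass. We deduce their theorem from a single explicit, time-independent test function and H\"older's inequality. All dimensions and all admissible couples, including the endpoint, are treated at once. A variant of the argument applies to every nonzero homogeneous magnetic field of degree greater than $-2$, also in dimension two.
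\end{abstract}

\maketitle

\section{Introduction}\label{sec:introd}

Strichartz estimates measure the dispersion of a flow through the space-time integrability of its solutions. For a self-adjoint operator $H$ on $L^2(\R^n)$, $n\geq2$, they read
\begin{equation}\label{eq:stri}
  \|e^{itH}f\|_{L^p(\R;L^q(\R^n))}\leq K\|f\|_{L^2(\R^n)},
\end{equation}
where the couple $(p,q)$ is \emph{admissible}, that is,
\begin{equation}\label{eq:admis}
  \frac12-\frac1q=\frac2{np},
  \qquad
  2\leq p\leq\infty,
  \qquad
  (n,p)\neq(2,2).
\end{equation}
The case $(p,q)=(\infty,2)$ is the conservation of mass. When $H=-\Delta$, the other cases hold by the work of Strichartz \cite{S}, Ginibre and Velo \cite{GV}, and Keel and Tao \cite{KT}.

Our subject is the magnetic Schr\"odinger equation
\begin{equation}\label{eq:schro}
  i\partial_tu+Hu=0,
  \qquad
  u(0)=f,
  \qquad
  H=-(\nabla-iA(x))^2,
\end{equation}
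with a real vector potential $A$ and magnetic field $B=DA-(DA)^t$. Throughout, $H$ stands for any self-adjoint extension of this differential operator from $C_0^\infty(\R^n\setminus\{0\})$, for instance the one defined by its quadratic form, and $u(t)=e^{itH}f$.

Under suitable smallness or spectral assumptions, \eqref{eq:stri} persists for potentials that decay faster than $|x|^{-1}$; see \cite{DF,DFVV,EGS}. The first counterexamples with slow decay concerned electric potentials and are due to Goldberg, Vega and Visciglia \cite{GVV}. Fanelli and Garc\'ia \cite{FG} adapted that method to \eqref{eq:schro}, and it was carried over to the Dirac equation in \cite{AFG}. The proofs in \cite{GVV,FG} construct a time-dependent approximate solution, bound its error terms in dual Strichartz norms, and contradict an inhomogeneous estimate. They then return to \eqref{eq:stri} by a $TT^*$ argument and the Christ--Kiselev lemma \cite{CK}, and reach $p=2$ by interpolation.

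The purpose of this note is to give a direct proof of the result of \cite{FG}. To state it, let $m=n-1$ for odd $n$ and $m=n-2$ for even $n$, and write $x=(y,z)\in\R^m\times\R^{n-m}$. Define the $m\times m$ matrix $\Omega$ and the $n\times n$ matrix $M$ by
\begin{equation*}
  \sigma=\begin{pmatrix}0&1\\-1&0\end{pmatrix},
  \qquad
  \Omega=\operatorname{diag}(\sigma,\dots,\sigma),
  \qquad
  Mx=(\Omega y,0).
\end{equation*}
The following statement combines Theorems 1.1 and 1.2 of \cite{FG}.

\begin{theorem}[Fanelli--Garc\'ia]\label{thm:main}
Let $n\geq3$ and
\begin{equation}\label{eq:A}
  A(x)=|x|^{-\alpha}Mx,
  \qquad
  1<\alpha<2.
\end{equation}
Then \eqref{eq:stri} fails for every admissible couple $(p,q)\neq(\infty,2)$.
\end{theorem}

As a complement, we show that the algebraic form of $A$ plays no role in this phenomenon.

\begin{theorem}\label{thm:general}
Let $n\geq2$ and $\alpha<2$. Let $A\in C^1(\R^n\setminus\{0\};\R^n)$ be positively homogeneous of degree $1-\alpha$, with $B\not\equiv0$. Then \eqref{eq:stri} fails for every admissible couple $(p,q)\neq(\infty,2)$.
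\end{theorem}

\begin{remark}
The choice $A(x)=|x|^{-\alpha}\sigma x$, for which $B=(2-\alpha)|x|^{-\alpha}\sigma$, gives counterexamples in dimension two. This case was left open in \cite{FG,AFG}. We are not aware of an earlier reference for Theorem \ref{thm:general}.
\end{remark}

\begin{remark}
There is no such general statement for electric potentials: Mizutani \cite{Mi} proved \eqref{eq:stri} for $-\Delta+|x|^{-\mu}$ with $0<\mu<2$ and $n\geq3$.
\end{remark}

Let us describe the proof of Theorem \ref{thm:main}. From \cite{GVV,FG} we keep the geometry: the datum is an oscillator eigenfunction of width $R^{\alpha/2}$ in $y$, cut off in $z$ to a longer region at distance $R$ from the origin. Unlike those papers, we do not let the width and the frequency of the oscillator depend on $z$, and we use the radial ground state, on which $A\cdot\nabla$ vanishes. The datum is then an approximate eigenfunction of $H$ itself, with only two error terms. These need to be estimated only in $L^2$, because pairing the solution with its own datum turns $L^2$ information into a lower bound in $L^q$. The use of approximate eigenfunctions (quasimodes) against Strichartz estimates is well known; see Duyckaerts \cite{D} and Christianson \cite{C}. For Theorem \ref{thm:general} we add a standard device of magnetic spectral theory, namely freezing the field at the scale of the magnetic length (see, e.g., \cite{FH}).

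Section \ref{sec:prelim} constructs the approximate eigenfunctions, and Section \ref{sec:proof} completes the proof of Theorem \ref{thm:main}. Section \ref{sec:general}, which is not needed for that proof, treats Theorem \ref{thm:general}. We write $\|\cdot\|_r$ for the norm of $L^r(\R^n)$ and $q'$ for the exponent dual to $q$. Positive constants $c,C$ may change from line to line and never depend on $R$.

\section{Preliminaries}\label{sec:prelim}

Let $A$ be given by \eqref{eq:A}. Since $M$ is anti-symmetric, $\operatorname{div}A=0$ away from the origin, and so
\begin{equation}\label{eq:H}
  H=-\Delta+2i|x|^{-\alpha}\,\Omega y\cdot\nabla_y+|x|^{-2\alpha}|y|^2.
\end{equation}
Fix a unit vector $P\in\R^{n-m}$ and a nonzero $\psi\in C_0^\infty(\R^{n-m})$ supported in the ball of radius $1/2$ about the origin. For $R\geq1$ we introduce the lengths
\begin{equation}\label{eq:ab}
  a=R^{\alpha/2},
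  \qquad
  b=R^{(1+\alpha)/3},
  \qquad\text{so that}\qquad
  a\leq b\leq R,
  \quad
  b^3=a^2R,
\end{equation}
and the function
\begin{equation*}
  f_R(y,z)=e^{-|\eta|^2/2}\,\psi(\zeta),
  \qquad
  \eta=\frac ya,
  \quad
  \zeta=\frac{z-RP}{b}.
\end{equation*}
A change of variables gives
\begin{equation}\label{eq:norms}
  \|f_R\|_r=c_r\,(a^mb^{n-m})^{1/r},
  \qquad
  1\leq r<\infty,
\end{equation}
with $c_r>0$ independent of $R$. Moreover, $f_R$ is a Schwartz function supported in $\{|x|\geq R/2\}$, where $A$ is bounded. Its smooth truncations at infinity therefore converge to it in the graph norm of $H$. Hence $f_R\in D(H)$, and $Hf_R$ is given by \eqref{eq:H}.

The only computation in the proof is the following one.

\begin{lemma}\label{lem:quasi}
For all $R\geq1$,
\begin{equation*}
  \|(H-ma^{-2})f_R\|_2\leq Cb^{-2}\|f_R\|_2.
\end{equation*}
\end{lemma}

\begin{proof}
We have $\nabla_yf_R=-a^{-2}yf_R$. Since $\Omega y\cdot y=0$, the first order term in \eqref{eq:H} vanishes on $f_R$. Also $-\Delta_yf_R=(ma^{-2}-R^{-2\alpha}|y|^2)f_R$, and thus
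\begin{equation}\label{eq:error}
  (H-ma^{-2})f_R=-\Delta_zf_R+\bigl(|x|^{-2\alpha}-R^{-2\alpha}\bigr)|y|^2f_R.
\end{equation}
On the support of $f_R$ we have $|x|\geq R/2$ and $\bigl||x|-R\bigr|\leq|y|+b\leq b(1+|\eta|)$. There, by the mean value theorem and \eqref{eq:ab},
\begin{equation*}
  \bigl||x|^{-2\alpha}-R^{-2\alpha}\bigr|\,|y|^2
  \leq C\,\frac{b(1+|\eta|)}{R^{2\alpha+1}}\,a^2|\eta|^2
  =Cb^{-2}(1+|\eta|)|\eta|^2.
\end{equation*}
The modulus of \eqref{eq:error} is therefore at most
\begin{equation*}
  Cb^{-2}(1+|\eta|)^3e^{-|\eta|^2/2}\bigl(|\Delta\psi(\zeta)|+|\psi(\zeta)|\bigr).
\end{equation*}
The $L^2$ norm of this function is $Cb^{-2}(a^mb^{n-m})^{1/2}$, and we conclude by \eqref{eq:norms}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

The next lemma says that an approximate eigenfunction does not disperse before a time inversely proportional to its error. It holds for any self-adjoint $H$.

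\begin{lemma}\label{lem:lower}
Let $(p,q)$ be admissible with $p<\infty$. Suppose that $0\neq f\in D(H)\cap L^{q'}$, $\lambda\in\R$ and $T>0$ satisfy $2T\|(H-\lambda)f\|_2\leq\|f\|_2$. Then
\begin{equation*}
  \|e^{itH}f\|_{L^p((0,T);L^q)}\geq T^{1/p}\,\frac{\|f\|_2^2}{2\|f\|_{q'}}.
\end{equation*}
\end{lemma}

\begin{proof}
Let $0<t<T$. The spectral theorem and the inequality $|e^{is}-1|\leq|s|$ give
\begin{equation*}
  \|e^{it(H-\lambda)}f-f\|_2\leq t\|(H-\lambda)f\|_2\leq\tfrac12\|f\|_2.
\end{equation*}
Pairing with $f$ and using H\"older's inequality, we get
\begin{equation*}
  \tfrac12\|f\|_2^2\leq|\langle e^{itH}f,f\rangle|\leq\|e^{itH}f\|_q\,\|f\|_{q'}.
\end{equation*}
Now take the $L^p$ norm in $t\in(0,T)$.
\end{proof}

Let $(p,q)\neq(\infty,2)$ be admissible, so that $p<\infty$. By Lemma \ref{lem:quasi}, we may apply Lemma \ref{lem:lower} to $f_R$, with $\lambda=ma^{-2}$ and $T=cb^2$. Since $\frac12-\frac1{q'}=-\frac2{np}$ by \eqref{eq:admis}, formula \eqref{eq:norms} yields
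\begin{equation*}
  \frac{\|e^{itH}f_R\|_{L^p((0,T);L^q)}}{\|f_R\|_2}
  \geq c\,b^{\frac2p}\,(a^mb^{n-m})^{-\frac2{np}}
  =c\Bigl(\frac ba\Bigr)^{\frac{2m}{np}}
  =c\,R^{\frac{m(2-\alpha)}{3np}}.
\end{equation*}
The right-hand side tends to infinity with $R$, because $m\geq2$ and $\alpha<2$. Hence \eqref{eq:stri} is false, and Theorem \ref{thm:main} is proved. \qed

\begin{remark}
The singularity of $A$ at the origin is irrelevant, as observed in \cite{FG}. For $A=\langle x\rangle^{-\alpha}Mx$, with $\langle x\rangle=(1+|x|^2)^{1/2}$, one replaces $|x|$ by $\langle x\rangle$ in \eqref{eq:H} and \eqref{eq:error}. Since $|\langle x\rangle-R|\leq2b(1+|\eta|)$ on the support of $f_R$, the proof is otherwise unchanged.
\end{remark}

\begin{remark}
There is even a single $f\in L^2$ whose evolution belongs to none of the admissible spaces $L^p(\R;L^q)$ with $p<\infty$. Indeed, let $N_p(f)\in[0,\infty]$ be the left-hand side of \eqref{eq:stri}. The sets $\{N_p\leq j\}$, $j\in\mathbb N$, are convex and symmetric, and they are closed in $L^2$ by Fatou's lemma. As \eqref{eq:stri} fails, they have empty interior. By Baire's theorem, a generic $f$ has $N_p(f)=\infty$ for all integers $p\geq3$. The other exponents follow, since by H\"older's inequality and the conservation of mass $N_p(f)<\infty$ implies $N_{\tilde p}(f)<\infty$ for all $\tilde p>p$.
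\end{remark}

\section{Proof of Theorem \ref{thm:general}}\label{sec:general}

Assume that \eqref{eq:stri} holds for an admissible couple with $p<\infty$. Optimizing over $T$ in Lemma \ref{lem:lower}, we obtain
\begin{equation}\label{eq:stat}
  \|f\|_2^{p+1}\leq2(2K)^p\,\|f\|_{q'}^p\,\|(H-\lambda)f\|_2
\end{equation}
for all $f\in C_0^\infty(\R^n\setminus\{0\})$ and $\lambda\in\R$. We transfer this inequality to a constant magnetic field, for which it is false.

Choose $x_0\neq0$ with $B(x_0)\neq0$. Let $a=R^{\alpha/2}$ and $\varepsilon=a/R$, so that $\varepsilon\to0$ as $R\to\infty$. Given $g\in C_0^\infty(\R^n)$, the function
\begin{equation*}
  f(x)=e^{iA(Rx_0)\cdot x}g(w),
  \qquad
  w=\frac{x-Rx_0}{a},
\end{equation*}
belongs to $C_0^\infty(\R^n\setminus\{0\})$ for large $R$. By homogeneity,
\begin{equation*}
  Hf=-a^{-2}e^{iA(Rx_0)\cdot x}\bigl(\nabla_w-iA_\varepsilon(w)\bigr)^2g,
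  \qquad
  A_\varepsilon(w)=\frac{A(x_0+\varepsilon w)-A(x_0)}{\varepsilon},
\end{equation*}
and $A_\varepsilon(w)\to DA(x_0)w$ in $C^1$ on compact sets. Insert this $f$ in \eqref{eq:stat}, with $a^{-2}\lambda$ in place of $\lambda$. The powers of $a$ cancel, because $np/q'=np/2+2$. Letting $R\to\infty$, we find that \eqref{eq:stat} holds for all $g\in C_0^\infty(\R^n)$, with $H$ replaced by
\begin{equation*}
  H_0=-(\nabla-iNw)^2,
  \qquad
  N=DA(x_0).
\end{equation*}
By density it holds for all Schwartz functions $g$.

Conjugating $H_0$ by the unimodular function $e^{iw\cdot Nw/2}$ replaces $N$ by its anti-symmetric part $B(x_0)/2$. After an orthogonal change of variables we may therefore assume that
\begin{equation*}
  N=\operatorname{diag}(\mu_1\sigma,\dots,\mu_k\sigma,0),
  \qquad
  k\geq1,
  \quad
  \mu_j>0,
\end{equation*}
where the zero block has size $d=n-2k$. Write $w=(y_1,\dots,y_k,z)$, with $y_j\in\R^2$ and $z\in\R^d$, and for $L>0$ take
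\begin{equation*}
  g(w)=\exp\Bigl(-\frac12\sum_{j=1}^k\mu_j|y_j|^2-\frac{|z|^2}{L^2}\Bigr),
  \qquad
  \lambda=2\sum_{j=1}^k\mu_j.
\end{equation*}
As in \eqref{eq:error}, we have $(H_0-\lambda)g=-\Delta_zg$. If $d=0$, this vanishes, which contradicts \eqref{eq:stat} for $H_0$. If $d\geq1$, then $\|g\|_r=c_rL^{d/r}$ and $\|\Delta_zg\|_2=CL^{d/2-2}$, so that \eqref{eq:stat} gives
\begin{equation*}
  1\leq CL^{dp\left(\frac1{q'}-\frac12\right)-2}=CL^{-4k/n},
\end{equation*}
with $C$ independent of $L$. This is false for large $L$, and Theorem \ref{thm:general} follows. \qed

\end{document}
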